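# Dense Signals, Index Models, and Out-of-Sample Prediction Beyond the Linear Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study out-of-sample prediction from $n=O(d)$ observations of $d$ Gaussian predictors, with no assumption on the form of the regression function. We consider all prediction rules that favor no coordinate system. These include ridge regression, inner-product kernel methods, and fully connected networks trained by gradient descent. We show that:

1. Every regression problem has essentially the same optimal risk as an index model, in which the outcome depends on the predictors only through their norm and boundedly many linear combinations. The rest of the signal acts as independent noise.
2. Under Gaussian errors and a mild condition on the radial dependence, one rule attains this risk without knowing the regression function.
3. If the nonlinear part of the signal is dense and asymptotically Gaussian, then ridge regression is optimal, and its risk has a closed form.

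As a consequence, ridge regression is asymptotically Bayes optimal for rotation-invariant random functions with a Gaussian process limit. This includes deep networks whose widths diverge arbitrarily slowly.

*Keywords:* equivariance, multi-index models, ridge regression, adaptive prediction, Gaussian equivalence.

## 1. Introduction

Prediction from many weakly informative variables is a basic task in genomics and machine learning. When there is no reason to expect sparsity in the given coordinates, it is natural to use a method that treats all coordinate systems alike. Dicker (2011) compared the classical methods of this type in the Gaussian linear model
$$y_i=x_i^T\beta+e_i,\qquad 1\le i\le n, \tag{1}$$
and found ridge regression to be the best of them when the predictor covariance is known. Dicker (2016) showed that no equivariant estimator improves on it as $d/n\to\rho\in(0,\infty)$.

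These conclusions depend on (1). The question that matters in practice is whether a kernel method, a neural network, or some other basis-free method would do better on data that are not linear. If so, one would like to know which feature of the data is responsible. Existing answers concern particular methods or particular families of signals.

This paper answers the question for arbitrary conditional distributions of $y$ given $x$, subject only to a bound on the density and on the fourth moment. With $O(d)$ observations, a basis-free rule can use only the way in which $y$ depends on $|x|$ and on finitely many directions. Index models, which are usually adopted for convenience, therefore describe the entire proportional regime. For a dense signal, the only direction that matters is the one given by the linear part. The ridge formula of Dicker (2011) then gives the optimal risk far outside the linear model.

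## 2. Preliminaries: Definitions and notation

### 2.1 Out-of-sample prediction

The data $Z_n=(x_i,y_i)_{i\le n}$ are iid, with $x_i\sim N(0,I_d)$. A *model* is a conditional density $q(y\mid x)$ on $\mathbb R$, and its regression function is $f_q(x)=E(y\mid x)$. For $B\ge1$, let
$$\mathcal Q_d(B)=\{q:\ q\le B\text{ everywhere},\ E y^4\le B\}.$$
No regularity in $x$ is required. The errors may be heteroscedastic or non-Gaussian, and binary outcomes are covered after adding a small uniform jitter.

A prediction rule $\hat y(x;Z_n)$ may be nonlinear and randomized. Its predictive risk is
$$R(\hat y,q)=E\{y_{new}-\hat y(x_{new};Z_n)\}^2 .$$

We use one result about the linear model (Dicker 2011, 2016). Suppose that (1) holds with $e_i\sim N(0,\tau^2)$ and $|\beta|=b$, and that $d/n\to\rho\in(0,\infty)$. Then the minimax predictive risk over this sphere converges to
$$\tau^2\{1+R_r(\rho,b^2/\tau^2)\},\qquad R_r(\rho,\eta^2)=\frac{\eta^2(\rho-1)-\rho+\sqrt{\{\eta^2(\rho-1)-\rho\}^2+4\rho^2\eta^2}}{2\rho}. \tag{2}$$
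The limit is attained by $\hat\beta=(X^TX+n\lambda I)^{-1}X^Ty$ with $\lambda=\rho\tau^2/b^2$. We take $\hat\beta=0$ if $b=0$.

### 2.2 Index models

For a function $h$ on $\mathbb R^d$ with values in a separable Hilbert space, write $\|h\|^2=E|h(x)|^2$. We use two averaging operations.

*Projection.* For a subspace $V$ of dimension at most $d-2$, let
$$h_V(x)=E\{h(x)\mid P_Vx,\ |x|\}.$$
This is the average of $h\circ g$ over the rotations $g$ that fix $V$ pointwise.

*Smoothing.* On each sphere centered at the origin, expand $h=\sum_\ell h_\ell$ in spherical harmonics, and set $S_th=\sum_\ell e^{-t\ell}h_\ell$. This is the Poisson integral. It is a Markov operator that preserves $|x|$ and the law of $x$, and it commutes with rotations.

Put $h_{V,t}=S_th_V=(S_th)_V$. We regard a model as the function $x\mapsto q(\cdot\mid x)\in L^2(\mathbb R)$. If $q\in\mathcal Q_d(B)$, then $q_{V,t}\in\mathcal Q_d(B)$, and its regression function is $(f_q)_{V,t}$. The model $q_{V,t}$ is an *index model*, since it depends on $x$ only through $P_Vx$ and $|x|$.

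Models are compared in average total variation,
$$\Delta(q,q')=\tfrac12E\int|q(y\mid x)-q'(y\mid x)|\,dy .$$
Splitting the integral at $|y|=T$ gives, for $q,q'\in\mathcal Q_d(B)$ and all $T>0$,
$$\Delta(q,q')\le\sqrt T\,\|q-q'\|+B/T^4. \tag{3}$$

## 3. Overview of results

### 3.1 Reduction, adaptation, and dense signals

Section 4 defines the optimal equivariant risk $R_n(q)$. The main result is Proposition 2 in Section 5. It states that every $q$ has nearly the same learning curve $n\mapsto R_n(q)$ as some $q_{V,t}$, where $\dim V$ is bounded independently of $d$ and $q$. Section 6 gives an adaptive rule, and Section 7 treats dense signals and random networks. All proofs are in the appendices.

### 3.2 Related work: Linear and index models

Dicker (2013) studied equivariant prediction with unknown covariance. Lecoiu, Mukherjee and Sur (2026) and Lu, Goodhill and Hu (2026) identified optimal spectral shrinkage rules. These papers work in the linear model.

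Exact risks for single-index and multi-index models were obtained by Barbier et al. (2019) and Aubin et al. (2018). There the index structure is assumed, whereas here it is a conclusion. Lower bounds for rotation-invariant algorithms on specific targets appear in Ng (2004), Li, Zhang and Arora (2021), Abbe and Boix-Adserà (2022), and Warmuth et al. (2024).

### 3.3 Related work: Gaussian equivalence

Inner-product kernel methods behave like linear methods when $n\asymp d$ (El Karoui 2010; Ghorbani et al. 2021). Wen et al. (2025) found that, for random feature methods, a low-dimensional non-Gaussian component may have to be retained. These results concern particular algorithms.

The closest earlier work concerns Bayes risks for random networks. Cui, Krzakala and Zdeborová (2023) conjectured that a deep random network is equivalent to a noisy linear model when $n$, $d$ and the widths are proportional. Camilli, Tieplova and Barbier (2023) proved this for two layers, and Camilli et al. (2025) for deep networks. Their proofs use the form of the network, regularity of the activation, and growth conditions that tie the widths to $n$ and $d$.

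Proposition 2 applies to every fixed target. Its consequence for networks, Proposition 5, needs only a Gaussian process limit at finitely many points. To our knowledge, no reduction for arbitrary targets was previously available.

### 3.4 Method of proof

The data carry $O(d)$ nats of information about the orientation of the signal. We show that this much information cannot predict its high-frequency part, because only $O(1)$ nats are available on a typical great circle. Nor can it predict the smooth part outside a few influential directions, by concentration on $SO(d)$. This structural statement is analogous to the junta theorem of Friedgut (1998), and its two halves are joined by the pigeonhole argument familiar from regularity lemmas.

It follows that samples from $q$ and from $q_{V,t}$ can be coupled so that few outcomes differ. A rule for one model is then converted into a rule for the other by list decoding and validation. This step is in the spirit of the blowing-up method (Ahlswede, Gács and Körner 1976; Marton 1986).

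## 4. Rotation equivariance

*Definition 1.* A rule is *equivariant* if the distribution of its prediction is unchanged when the same $g\in SO(d)$ is applied to $x_1,\dots,x_n$ and $x_{new}$. Let $R_n(q)$ be the infimum of $R(\hat y,q)$ over equivariant rules that use $n$ observations. $\square$

The infimum includes rules designed with full knowledge of $q$. Inner-product kernel methods are equivariant. So are fully connected networks trained by gradient descent from Gaussian initialization (Ng 2004). If $x\sim N(0,\Sigma)$ with $\Sigma$ known, then whitening reduces the linearly equivariant estimators of Dicker (2011) to this setting.

Write $q^g(y\mid x)=q(y\mid gx)$. Throughout, $O$ is Haar distributed on $SO(d)$ and $I(\cdot\,;\cdot)$ is mutual information.

*Proposition 1.* Let $q\in\mathcal Q_d(B)$, and draw $Z_n$ from $q^O$.

(a) $R_n(q)$ is the minimum of $E\,R(\hat y,q^O)$ over all rules. It is attained by the Bayes rule $E\{f_q(Ox)\mid Z_n\}$.

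(b) $I(O;Z_n)\le c_Bn$, where $c_B=\frac12\log(2\pi eB^{5/2})$. $\square$

In particular, (2) is the limit of $R_n$ in the Gaussian linear model.

## 5. Reduction to index models

*Proposition 2.* Fix $B\ge1$ and $\alpha,\epsilon>0$. There is a $\delta>0$ such that, for every $t_0>0$, there exist $k$, $t_*>0$ and $d_0$ with the following property.

Let $d\ge d_0$ and $q\in\mathcal Q_d(B)$. Then there are a subspace $V$ with $\dim V\le k$ and a number $t\in[t_*,t_0]$ such that $q'=q_{V,t}$ satisfies
$$R_{n+m}(q')\le R_n(q)+\epsilon,\qquad R_{n+m}(q)\le R_n(q')+\epsilon \tag{4}$$
for all $n\le\alpha d$, where $m=\lceil\epsilon d\rceil$. The same holds for every $q'\in\mathcal Q_d(B)$ with $\Delta(q',q_{V,t})\le\delta$. $\square$

*Remark 1.* The proposition makes two claims about the part of the model that is averaged out. It cannot be predicted, and it affects the learning of the index directions exactly as independent noise would. The second claim is the more delicate one, since this part may be a deterministic function of $x$.

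*Remark 2.* The $\epsilon d$ extra observations allow for jumps in the learning curve, which index models can have (Barbier et al. 2019). They play no role where the limiting curve is continuous.

The next result identifies how much of a signal can be learned from $O(d)$ observations. Define
$$\mathcal E_{k,t}(q)=Ey^2-\sup_{\dim V\le k}\|(f_q)_{V,t}\|^2 .$$

*Corollary 1.* Fix $B$ and $\epsilon$. The following hold for all large $d$, uniformly over $q\in\mathcal Q_d(B)$.

(a) For every $\alpha$, there are $k$ and $t>0$ such that $R_n(q)\ge\mathcal E_{k,t}(q)-\epsilon$ whenever $n\le\alpha d$.

(b) For every $k$ and $t>0$, there is an $\alpha$ such that $R_n(q)\le\mathcal E_{k,t}(q)+\epsilon$ whenever $n\ge\alpha d$. $\square$

## 6. Adaptive prediction

The benchmark $R_n(q)$ is an oracle risk. Let $\mathcal R_d(B)$ be the class of models $y=f(x)+e$ with independent $e\sim N(0,\sigma^2)$ such that $B^{-1}\le\sigma\le B$, $Ef(x)^4\le B$, and
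$$|f(r\omega)-f(r'\omega)|\le B|r-r'|\qquad\text{for all unit vectors }\omega\text{ and all }r,r'>0 .$$
The dependence of $f$ on the direction $\omega$ is unrestricted.

*Proposition 3.* Fix $B$, $\alpha$ and $\epsilon$. For all large $d$ and all $n\le\alpha d$, there is an equivariant rule $\check y$, based on $n+2\lceil\epsilon d\rceil$ observations, such that
$$R(\check y,q)\le R_n(q)+2\epsilon\qquad\text{for every }q\in\mathcal R_d(B).\qquad\square$$

Thus one rule competes, on every problem in the class, with the best equivariant rule tailored to that problem.

## 7. Dense signals and ridge regression

### 7.1 Fixed signals

Consider a sequence of models $q$, indexed by $d$, of the form
$$y=\mu+x^T\beta+\xi(x)+e,\qquad E\xi=0,\qquad E\{x\,\xi(x)\}=0. \tag{5}$$
Here $e\sim N(0,\sigma^2)$ is independent of $x$, $\sigma>0$ is fixed, and $\sup_dEy^4<\infty$. Every square-integrable regression function has such a decomposition.

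*Definition 2.* A *planar rotation* is an element of $SO(d)$ that fixes a subspace of codimension two pointwise. The nonlinear part $\xi$ is *dense* if
$$\iota(\xi)=\sup_{g\text{ planar}}\|\xi\circ g-\xi\|\to0 .\qquad\square$$

Informally, no single direction matters to $\xi$ in any basis. Its variance need not be small.

*Proposition 4.* Suppose that $\xi$ is dense.

(a) Let $q'$ be obtained from (5) by replacing $\xi(x)$ with $\xi(x')$, where $x'$ is drawn uniformly from the sphere of radius $|x|$. For every $\alpha$ and $\epsilon$, the inequalities (4) hold for all large $d$ and all $n\le\alpha d$.

(b) Suppose also that $|\beta|\to b$, and that the conditional law of $\xi(x)$ given $|x|$ converges weakly, in probability, to $N(0,v)$. Put $\tau^2=\sigma^2+v$. If $d/n\to\rho\in(0,\infty)$, then
$$R_n(q)\to\tau^2\{1+R_r(\rho,b^2/\tau^2)\}.$$
The limit is attained by the ridge rule
$$\hat y(x)=\bar y+x^T(X^TX+n\lambda I)^{-1}X^T(y-\bar y\mathbf 1),\qquad\lambda=\rho\tau^2/b^2 .\qquad\square$$

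For example, part (b) covers pairwise interactions $\xi(x)=x^TAx$, where $A$ is symmetric, $\operatorname{tr}A=0$, $\|A\|_{op}\to0$ and $2\operatorname{tr}A^2\to v$. With $O(d)$ observations, no equivariant method gains anything by modeling these interactions.

### 7.2 Random signals and deep networks

Let $f$ be a random function on $\mathbb R^d$, independent of the predictors and errors. Assume the following.

- **(G1)** The law of $f$ is rotation invariant.
- **(G2)** There is a continuous function $\kappa$ on $[-1,1]$ with this property. Whenever finitely many points satisfy $x_i^Tx_j/d\to G_{ij}$ with $G_{ii}=1$, the vector $(f(x_i))_i$ converges in law to a centered Gaussian vector with covariance $(\kappa(G_{ij}))_{ij}$.
- **(G3)** $\sup_dEf(x)^6<\infty$.

*Proposition 5.* Let $y=f(x)+e$ with $e\sim N(0,\sigma^2)$ and $\sigma>0$. Put
$$b^2=\kappa'(0),\qquad\tau^2=\sigma^2+\kappa(1)-\kappa(0)-\kappa'(0).$$
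If $d/n\to\rho\in(0,\infty)$, then the Bayes risk over all prediction rules converges to $\tau^2\{1+R_r(\rho,b^2/\tau^2)\}$. The ridge rule of Proposition 4 attains this limit. $\square$

Consider a fully connected network of fixed depth with a Lipschitz activation, such as ReLU. Let its weights and biases be independent centered Gaussians, with the usual scaling of the weights by the width of the preceding layer. Then (G1) is immediate, and (G3) follows by induction over the layers.

For (G2), note that the law of the outputs at finitely many points depends only on their normalized Gram matrix. The input dimension may therefore be taken to be fixed. Hanin (2023) proved that the network then converges to a Gaussian process, in the space of continuous functions on any compact set, as all hidden widths tend to infinity.

Proposition 5 thus applies however slowly the widths grow. They may, for instance, be of order $\log\log d$.

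## 8. Discussion

### 8.1 Limitations

The bound on $k$ in Proposition 2 is of tower type, and the adaptive rule takes exponential time. The results describe statistical limits, and they give a practical method only in the dense case. We have also assumed isotropic predictors, or a known covariance matrix, and a bounded conditional density. The latter excludes noiseless real-valued outcomes.

### 8.2 Conclusions

In the proportional regime, the optimality of ridge regression does not depend on the linear model. It holds whenever the nonlinear part of the signal is dense and asymptotically Gaussian. More generally, whatever a basis-free method can learn is already contained in an index model of bounded order.

## Appendices

### Appendix A: Required lemmas

Throughout, $d\ge8$. The letter $C$ denotes absolute constants, and $C_B$ denotes constants depending only on $B$. We use four standard facts.

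**(F1)** For probability measures $P,Q$ and an event $A$,
$$P(A)\log\{1/Q(A)\}\le KL(P\|Q)+\log2 .$$

**(F2)** Let $F$ be $L$-Lipschitz on $SO(j)$, $j\ge4$, in the Hilbert–Schmidt norm. Then $\log Ee^{s(F-EF)}\le Cs^2L^2/j$ under Haar measure (Meckes 2019, Chapter 5). By the variational formula for entropy, every law $P$ on $SO(j)$ satisfies
$$E_PF-EF\le CL\{KL(P\|\mathrm{Haar})/j\}^{1/2}.$$

**(F3)** If $\Pi_1,\Pi_2,\dots$ are mutually orthogonal subspaces, then for every random variable $W$,
$$\sum_jI(O|_{\Pi_j};W)\le2I(O;W).$$
This is the entropy form of the Brascamp–Lieb inequality on $SO(d)$ of Barthe et al. (2011), applied to the law of $O$ given $W$. It extends an inequality of Carlen, Lieb and Loss (2004). To see it, choose a basis adapted to the subspaces. Each coordinate-plane generator moves at most two of them. Hence the Fisher informations of the marginals sum to at most twice the total, and one integrates along the heat flow.

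**(F4)** An orthonormal $k$-frame, $k<d$, can be carried to any other by $k$ planar rotations, matching one vector at a time. If the frames are within $\nu$ in Hilbert–Schmidt norm, then the product of these rotations is within $2^{k+1}\nu$ of the identity.

---

*Lemma A1.* Suppose that $|h(x)|\le1$ for all $x$, and that $I(O;W)\le Kd$ with $K\ge1$. For $0<t\le1/2$,
$$E\big\|E\{(h-S_th)\circ O\mid W\}\big\|^2\le\frac{CK}{\log(1/t)} .$$

*Proof.* Put $u=h-S_th$ and $p_W=E(u\circ O\mid W)$. Both are bounded by 2. Absorb the radius into the Hilbert space, so that $u$ and $p_W$ become functions on the unit sphere, still bounded by 2. For a two-dimensional subspace $\Pi$, let
$$F_\Pi(g,p)=\int\langle u(g\omega),p(\omega)\rangle\,d\omega,$$
where $d\omega$ is the uniform probability on the unit circle of $\Pi$. The quantity to be bounded is $E\langle u\circ O,p_W\rangle$. It equals the average of $EF_\Pi(O,p_W)$ over a uniformly random $\Pi$.

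Let $G_\ell$ be the Gegenbauer polynomial for $S^{d-1}$, normalized by $G_\ell(1)=1$. Laplace's formula gives
$$G_\ell(\cos\theta)=E(\cos\theta+i\zeta\sin\theta)^\ell,$$
where $\zeta$ is a coordinate of a uniform point on $S^{d-2}$. Since $e^{-s}\le s^{-1/4}$ and $E(1-\zeta^2)^{-1/4}\le C$, we obtain for $\ell\ge1$
$$|G_\ell(\cos\theta)|\le Ee^{-\ell(1-\zeta^2)\sin^2\theta/2}\le C\ell^{-1/4}|\sin\theta|^{-1/2}.$$
Also $\|u_\ell\|^2=(1-e^{-t\ell})^2\|h_\ell\|^2\le(t\ell)^{1/4}\|h_\ell\|^2$. For any fixed $p$ bounded by 2, the Funk–Hecke formula therefore gives
$$EF_\Pi(O,p)^2\le4\iint\sum_\ell|G_\ell(\omega^T\omega')|\,\|u_\ell\|^2\,d\omega\,d\omega'\le Ct^{1/4}.$$

If $O$ and $W$ were independent, the event $|F_\Pi(O,p_W)|>t^{1/16}$ would thus have probability at most $Ct^{1/8}$. This event depends on $O$ only through $O|_\Pi$, and $|F_\Pi|\le4$. For $t$ below an absolute constant, (F1) yields
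$$EF_\Pi(O,p_W)\le t^{1/16}+\frac{C\{I(O|_\Pi;W)+1\}}{\log(1/t)} .$$
For larger $t$ the lemma is trivial.

Finally, apply (F3) to $\lfloor d/2\rfloor$ orthogonal planes formed from a random orthonormal basis. This shows that the average of $I(O|_\Pi;W)$ over $\Pi$ is at most $6K$. $\square$

---

*Lemma A2.* Let $\|h\|\le1$ and $t>0$.

(a) Given $k$ and $\nu>0$, there is an $N=N(k,t,\nu)$ with the following property. If $\dim V\le k\le d/2$, then $SO(d)$ can be partitioned into at most $e^{Nd}$ cells, each determined by $P_Vg$, such that any $g,g'$ in the same cell satisfy
$$\|P_V(g-g')\|_{HS}\le\nu,\qquad\|h_{V,t}\circ g-h_{V,t}\circ g'\|\le\nu .$$

(b) For each $k\le d/2$, there is a subspace $V_0$ of dimension $k$ with the following property. If $V\supset V_0$, $\dim V\le d/2$ and $I(O;W)\le Kd$, then
$$E\big\|E\{(S_th-h_{V,t})\circ O\mid P_VO,\,W\}\big\|^2\le\frac{CK}{kt^2} .$$

*Proof.* Identify $h_\ell$ isometrically with a symmetric traceless tensor $A_\ell$ of order $\ell$, with Hilbert-valued entries. Composition with $g$ then acts as $(g^T)^{\otimes\ell}$. Let $M_\ell$ be the $d\times d$ Gram matrix of the slices of $A_\ell$ along one index, so that $\operatorname{tr}M_\ell=\|h_\ell\|^2$. Changing one tensor factor at a time gives
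$$\|h_\ell\circ g-h_\ell\circ g'\|^2\le\ell^2\operatorname{tr}\{(g-g')^TM_\ell(g-g')\}. \tag{6}$$
Put $M=\sum_\ell\ell^2e^{-2t\ell}M_\ell$. Then $\operatorname{tr}M\le t^{-2}$, and
$$\|S_th\circ g-S_th\circ g'\|^2\le\operatorname{tr}\{(g-g')^TM(g-g')\}\le t^{-2}\|g-g'\|_{HS}^2. \tag{7}$$

(a) The matrices $P_Vg$ lie in a ball of radius $\sqrt k$ in a space of dimension at most $kd$. They can be divided into $(1+4\sqrt k/\nu')^{kd}$ cells of diameter at most $\nu'$. The function $h_{V,t}\circ g$ depends only on $P_Vg$. By (F4) and (7), applied to $h_V$, it varies by at most $2^{k+1}\nu'/t$ on each cell. Choose $\nu'$ small enough.

(b) Let $V_0$ be spanned by the top $k$ eigenvectors of $M$. If $P_Vg=P_Vg'$, then the middle term of (7) is at most $\|g-g'\|_{HS}^2/(kt^2)$.

Given $P_VO$, the matrix $O$ is uniform on a coset of $SO(d-\dim V)$, and the conditional mean of $S_th\circ O$ is $h_{V,t}\circ O$. On this coset, apply (F2) to $g\mapsto\langle S_th\circ g,p\rangle$, and take the supremum over $\|p\|\le1$. Squaring and taking expectations bounds the left side in (b) by $C\,I(O;W\mid P_VO)/(dkt^2)$. Since $P_VO$ is a function of $O$, the conditional information is at most $Kd$. $\square$

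---

Call $q,q'\in\mathcal Q_d(B)$ *$\delta$-linked at $n$* if there are a finite-valued function $\bar U$ of $O$, and a $\bar U$-measurable model $\bar q\in\mathcal Q_d(B)$, such that for every $i\le n$
$$E\,\Delta\{E(q^O\mid\bar U,Z_i),\bar q\}\le\delta,\qquad E\,\Delta\{E(q'^{\,O}\mid\bar U,Z_i'),\bar q\}\le\delta. \tag{8}$$
Here $Z_i$ is drawn from $q^O$ and $Z_i'$ from $q'^{\,O}$. The relation is symmetric in $q$ and $q'$.

*Lemma A3.* Given $B$, $\alpha$, $\delta$ and $t_0$, there are $k$, $t_*>0$ and $d_0$ with the following property. Let $d\ge d_0$, $q\in\mathcal Q_d(B)$ and $\beta\in\mathbb R^d$. Then there are $V\ni\beta$ with $\dim V\le k$, and $t\in[t_*,t_0]$, such that every $q'\in\mathcal Q_d(B)$ with $\Delta(q',q_{V,t})\le\delta/2$ is $\delta$-linked to $q$ at all $n\le\alpha d$. Moreover, $\bar U$ determines $O^T\beta$ to within $\delta|\beta|$.

*Proof.* Let $h=q/\sqrt B$, so that $|h(x)|\le1$. Put $K=\max(1,c_B\alpha)$, and let $\nu\le\delta$ be a small number to be chosen. Start from $t_1=\min(t_0,1/2)$. Given $t_i$, define
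$$k_i=\lceil CK/(\nu^2t_i^2)\rceil,\qquad N_i=N(k_i+1,t_i,\nu),$$
and choose $t_{i+1}<t_i$ so that $C(K+N_i)/\log(1/t_{i+1})\le\nu^2$. Here $C$ is the larger of the constants in Lemmas A1 and A2. None of these numbers depends on $d$ or $q$.

For each $\ell$, the multipliers $e^{-t_i\ell}$ are monotone in $i$ and lie in $[0,1]$. Hence
$$\sum_i\|S_{t_{i+1}}h-S_{t_i}h\|^2\le1,$$
and some $i\le\lceil\nu^{-2}\rceil$ satisfies $\|S_{t_{i+1}}h-S_{t_i}h\|\le\nu$.

Set $t=t_i$. Let $V$ be spanned by $\beta$ and the subspace $V_0$ of Lemma A2(b) with $k=k_i$. Let $\bar U$ be the cell of Lemma A2(a) that contains $O$. The last assertion of the lemma then holds.

Let $W=Z_j$ with $j\le\alpha d$. By Proposition 1, $I(O;W)\le Kd$, and so $I(O;\bar U,W)\le(K+N_i)d$. Write
$$h-h_{V,t}=(h-S_{t_{i+1}}h)+(S_{t_{i+1}}h-S_th)+(S_th-h_{V,t}).$$
Compose each term with $O$ and take its conditional expectation given $(\bar U,W)$. Each result has root mean square norm at most $\nu$. For the first term this follows from Lemma A1, and for the second from the choice of $i$. For the third it follows from Lemma A2(b) and Jensen's inequality, since $\bar U$ is a function of $P_VO$.

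Put $\bar q=E(q_{V,t}^O\mid\bar U)$. Any two averages of $h_{V,t}\circ g$ over the same cell differ by at most $\nu$. Therefore
$$E\|E(q^O\mid\bar U,W)-\bar q\|\le4\nu\sqrt B,\qquad\|E(q_{V,t}^O\mid\bar U,W')-\bar q\|\le\nu\sqrt B,$$
where $W'$ is arbitrary. By (3), we can choose $\nu$ so that the corresponding expected values of $\Delta$ are at most $\delta/2$. Since $\Delta$ is convex, replacing $q_{V,t}$ by $q'$ adds at most $\delta/2$. This proves (8). $\square$

---

For $y'\in\mathbb R^n$, let $Q_\delta(\cdot\mid y')$ be the law of the following random vector. Each coordinate of $y'$ is replaced, independently with probability $\delta$, by a draw from the density $e^{-|y|}/2$.

*Lemma A4.* Let $q$ and $q'$ be $\delta$-linked at $n$, with $\delta\le1/8$. There is a joint law for $(\bar U,X,y,y')$ under which $(\bar U,X,y)$ is distributed as under $q^O$, and $(\bar U,X,y')$ as under $q'^{\,O}$. It satisfies $P(y_i\ne y_i')\le2\delta$ for each $i$, and
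$$E\,KL\{P(y\in\cdot\mid\bar U,X,y')\,\|\,Q_\delta(\cdot\mid y')\}\le C_B\,n\sqrt\delta .$$

*Proof.* Generate the outcomes in order. Given $\bar U$, $X$ and the earlier outcomes, $y_i$ must have density
$$a_i=E(q^O\mid\bar U,Z_{i-1})(\cdot\mid x_i),$$
and $y_i'$ must have the analogous density $a_i'$. Draw the pair from the maximal coupling of these densities, with the two coordinates independent when they differ. The conditional probability of a mismatch is the total variation distance $\theta_i$ between $a_i$ and $a_i'$. Since $x_i$ is independent of the past, (8) gives $E\theta_i\le2\delta$.

Compare this law with the one in which $y'$ has the same distribution and $y$ is drawn from $Q_\delta(\cdot\mid y')$. The relative entropy between them is the quantity in the lemma. By the chain rule, it is a sum of $n$ expected one-step log-likelihood ratios.

When $y_i=y_i'$, the one-step ratio is at most $1/(1-\delta)$. Otherwise it equals
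$$\frac{(a_i-a_i')_+(y_i)\,(a_i'-a_i)_+(y_i')}{\theta_i\,a_i'(y_i')\,\delta e^{-|y_i|}/2}\le\frac{2Be^{|y_i|}}{\theta_i\delta} .$$
Each term of the sum is therefore at most
$$\log\frac1{1-\delta}+E\Big(\theta_i\log\frac{2B}{\theta_i\delta}\Big)+E\big(|y_i|\,1\{y_i\ne y_i'\}\big)\le C_B\sqrt\delta,$$
by concavity and the Cauchy–Schwarz inequality. $\square$

---

Write $[u]$ for $u$ clipped to $[-T,T]$. For a function $p$ bounded by $T$, put
$$L(p,q)=E_q\{[y]-p(x)\}^2 .$$
This is linear in $q$ and lies in $[0,4T^2]$. It also satisfies $|L(p,q)-L(p,q')|\le4T^2\Delta(q,q')$.

To *validate* a list $p_1,\dots,p_J$ means to select the minimizer of the empirical version of $L$ on $m$ fresh observations. By Hoeffding's inequality and the fourth moment bound, the selected function has expected predictive risk at most
$$\min_jL(p_j,q)+8T^2\{\log(2J)/(2m)\}^{1/2}+5B/T^2. \tag{9}$$

*Lemma A5.* Given $B$, $\alpha$ and $\epsilon$, there are $T,\gamma,\delta>0$ such that the following holds for all large $d$. Let $q$ and $q'$ be $\delta$-linked at $n\le\alpha d$, and let $(X,y')$ be a sample of size $n$ from $q'^{\,O}$.

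Draw $\lceil e^{\gamma d}\rceil$ independent outcome vectors from $Q_\delta(\cdot\mid y')$. Apply the Bayes rule for $q$ to each of them, together with $X$, and clip the resulting functions at $T$. Validate any list of at most $e^{2\gamma d}$ functions bounded by $T$ that contains these, using $m=\lceil\epsilon d\rceil$ fresh observations. Then the resulting rule has average risk at most $R_n(q)+\epsilon$ under $q'^{\,O}$.

*Proof.* Put $\epsilon'=\epsilon/5$. Choose $T$, and then $\gamma$, so that each of the last two terms of (9) is at most $\epsilon'$ for large $d$.

Let $p_{X,y}$ be the clipped Bayes rule for $q$. Clipping is a contraction, so $EL(p_{X,y},q^O)\le R_n(q)$ when $y$ is drawn from $q^O$. By linearity of $L$ and (8),
$$EL(p_{X,y},\bar q)\le R_n(q)+4T^2\delta. \tag{10}$$

Use the coupling of Lemma A4, and condition on $(\bar U,X,y')$. Let $P$ be the conditional law of $y$, and let $Q=Q_\delta(\cdot\mid y')$. Put
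$$\bar L=\int L(p_{X,y},\bar q)\,dP(y),\qquad A=\{y:\ L(p_{X,y},\bar q)\le\bar L+\epsilon'\}.$$
By Markov's inequality, $P(A)\ge c$, where $c=\epsilon'/(4T^2+\epsilon')$.

By Lemma A4, $KL(P\|Q)\le\alpha d\,\delta^{1/4}$ except on an event of probability at most $C_B\delta^{1/4}$. Take $\delta$ so small that $\alpha\delta^{1/4}/c\le\gamma/2$. Outside the exceptional event, (F1) gives
$$Q(A)\ge2^{-1/c}e^{-\gamma d/2}.$$
One of the $\lceil e^{\gamma d}\rceil$ draws then falls in $A$ with probability $1-o(1)$.

Let $p^*$ minimize $L(\cdot,\bar q)$ among the functions generated from these draws. Using (10),
$$EL(p^*,\bar q)\le R_n(q)+\epsilon'+4T^2\{\delta+C_B\delta^{1/4}+o(1)\}.$$
The function $p^*$ depends only on $\bar U$, $Z_n'$ and independent randomness. The second half of (8) therefore gives
$$EL(p^*,q'^{\,O})\le EL(p^*,\bar q)+4T^2\delta .$$
Apply (9) conditionally on $O$ and the list, and decrease $\delta$ if necessary. The rule itself never uses $\bar U$ or $\bar q$. $\square$

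### Appendix B: Proofs of the results in the main text

*Proof of Proposition 1.* An equivariant rule has the same risk at every $q^g$. The posterior mean minimizes the average risk, and it is equivariant by the invariance of Haar measure. This proves (a).

For (b), the observations are iid given $O$, and $x_i$ is independent of $O$. Hence $I(O;Z_n)\le nI(O;y_1\mid x_1)$. The differential entropy of $y_1$ is at most $\frac12\log(2\pi e\sqrt B)$. Its conditional entropy given $(O,x_1)$ is at least $-\log B$. $\square$

*Proof of Proposition 2.* Let $\delta_1$ be the value of $\delta$ supplied by Lemma A5, and put $\delta=\delta_1/2$. Lemma A3 gives $V$ and $t$ such that $q$ is $\delta_1$-linked to every $q'$ in the statement. Apply Lemma A5 in both directions, and use Proposition 1(a). $\square$

*Proof of Corollary 1.* Write $f=f_q$.

(a) The outcome has the same marginal law under $q$ and $q_{V,t}$. By Proposition 2,
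$$R_n(q)\ge R_{n+m}(q_{V,t})-\epsilon\ge Ey^2-\|f_{V,t}\|^2-\epsilon .$$
Also $\|f_{V,t}\|\le\|f_{V,t_*}\|$, so the claim holds with $t=t_*$.

(b) Since $\langle f,f_{V,t}\rangle\ge\|f_{V,t}\|^2$, we have
$$E\{y-f_{V,t}(x)\}^2\le Ey^2-\|f_{V,t}\|^2 .$$
Choose $V$ to nearly attain the supremum in $\mathcal E_{k,t}$. By Lemma A2(a), there is a list of $e^{Nd}$ functions that approximates every $f_{V,t}\circ g$ to any prescribed accuracy, with $N$ independent of $d$ and $q$. Clip these functions and validate them on all $n$ observations. In (9), take $T$ large and then $\alpha$ large. $\square$

*Proof of Proposition 3.* The class $\mathcal R_d(B)$ lies in $\mathcal Q_d(B')$ for some $B'$ depending only on $B$. Take $T,\gamma,\delta$ from Lemma A5, and $k,t_*$ from Lemma A3 with $t_0=1$. In both lemmas use $B'$ and $\alpha+2\epsilon$.

Consider the models $q_{V,t}$ with $q\in\mathcal R_d(B)$, $t\ge t_*$, and $V$ contained in the span of the first $k$ coordinate vectors. We claim that this family has a $\delta/2$-net $q_1,\dots,q_N$ in $\Delta$, with $N$ independent of $d$. Each of the following three orthogonal projections changes every member of the family by a uniformly small amount in $\|\cdot\|$.

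1. Discard the harmonics of degree greater than $\ell_0$. The error is at most $e^{-t_*\ell_0}\sqrt{B'}$. On each sphere, what remains is a polynomial of degree at most $\ell_0$ in $k$ coordinates.
2. Replace the dependence on $|x|$ by a step function with boundedly many steps. The models are $C_B$-Lipschitz along rays, as maps into $L^2(\mathbb R)$, and $E(|x|-\sqrt d)^2\le1$.
3. Replace the dependence on $y$ by a step function on a bounded interval. The densities are uniformly bounded and uniformly Lipschitz in $y$, and $Ey^4\le B'$.

The family is therefore uniformly close to a bounded set in a space whose dimension does not depend on $d$. A maximal separated subset of the family, together with (3), gives the net.

Put $m=\lceil\epsilon d\rceil$. From the first $n+m$ observations, form the list of Lemma A5 for each of $q_1,\dots,q_N$. Pool these lists and validate them on the last $m$ observations. For large $d$, the pooled list has at most $e^{2\gamma d}$ members. This defines an equivariant rule $\check y$ that does not depend on $q$.

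By Lemma A3, each $q\in\mathcal R_d(B)$ is $\delta$-linked to a rotation of some $q_j$. Rotating $q_j$ changes neither its Bayes rule nor its optimal risk. Two applications of Lemma A5 give
$$R(\check y,q)\le R_{n+m}(q_j)+\epsilon\le R_n(q)+2\epsilon .\qquad\square$$

*Proof of Proposition 4.* All models below lie in $\mathcal Q_d(B)$ for a fixed $B$.

(a) We first show that, for fixed $k$,
$$\sup\{\Delta(q_V,q'):\ \beta\in V,\ \dim V\le k\}\to0. \tag{11}$$
Let $h(x)\in L^2(\mathbb R)$ be the $N(\xi(x),\sigma^2)$ density. Then $\|h\circ g-h\|\le C_\sigma\iota(\xi)$ for every planar rotation $g$. Since $\beta\in V$, the models $q_V$ and $q'$ are obtained from $h_V$ and $h_{\{0\}}$ by the same shift $\mu+x^T\beta$. By (3), it suffices to bound $w=h_V-h_{\{0\}}$.

By (F4), we can choose a random product $g$ of at most $k$ planar rotations such that $P_Vg$ has the law of $P_VO$. The function $w\circ g$ depends on $g$ only through $P_Vg$, and $w$ has zero average on each sphere. Hence $E(w\circ g)=0$, and
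$$\|w\|^2=\langle h,w\rangle=E\langle h\circ g,w\circ g\rangle=E\langle h\circ g-h,\,w\circ g\rangle\le kC_\sigma\iota(\xi)\|w\| .$$
This proves (11).

Next, let $\tilde x$ be drawn from the kernel $S_t(x,\cdot)$. Then $|\tilde x|=|x|$ and $E\{\beta^T(x-\tilde x)\}^2=2(1-e^{-t})|\beta|^2$. Because $q'$ includes Gaussian noise,
$$\Delta(S_tq',q')\le\sqrt{2t}\,|\beta|/\sigma .$$
Since $S_t$ contracts $\Delta$, we have
$$\Delta(q_{V,t},q')\le\Delta(q_V,q')+\Delta(S_tq',q').$$

Given $\alpha$ and $\delta$, apply Lemma A3 with $t_0$ small. For large $d$, the model $q$ is then $\delta$-linked to $q'$, and also to any model in $\mathcal Q_d(B)$ within $o(1)$ of $q'$. Lemma A5 gives (a).

(b) Let $q''$ be the linear model with intercept $\mu$, errors $N(0,\tau^2)$, and slope $\beta''$ of norm $b$ in the direction of $\beta$. Weak convergence becomes convergence in total variation after convolution with $N(0,\sigma^2)$. Hence $\Delta(q',q'')\to0$, and $q$ is $\delta$-linked to $q''$ for every $\delta$ and all large $d$. By Lemma A5,
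$$R_n(q)\ge R_{n+\lceil\epsilon d\rceil}(q'')-\epsilon .$$
The limit (2) is continuous in $\rho$, so letting $\epsilon\to0$ gives the lower bound.

For the upper bound, let $\hat\beta(y)$ be the slope of the ridge rule. Its risk under $q^O$ is
$$\sigma^2+E\xi^2+E(\bar y-\mu)^2+E|\hat\beta(y)-O^T\beta|^2 .$$
The first three terms converge to $\tau^2$, by the fourth moment bound. If $b=0$, the last term vanishes in the limit, so assume $b>0$.

Couple $y$ with outcomes $y''$ from $q''$ as in Lemma A4. The Cauchy–Schwarz inequality gives $E|y-y''|^2\le C_Bn\sqrt\delta$. The linear map $y\mapsto\hat\beta(y)$ has norm at most $(4n\lambda)^{-1/2}$. Therefore
$$E|\hat\beta(y)-\hat\beta(y'')|^2\le C_B\sqrt\delta/\lambda .$$

In each of the two experiments, the true slope is within $\delta|\beta|+o(1)$ of $E(O^T\beta\mid\bar U)$. By the triangle inequality, the root mean square errors of $\hat\beta$ in the two experiments differ by $O(\delta^{1/4})+o(1)$. Under $q''$, estimating the intercept changes $\hat\beta$ by $O(1/n)$ in mean square, so (2) applies. Let $\delta\to0$. $\square$

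*Proof of Proposition 5.* Let $f^{(\ell)}$ be the component of $f$ in the Hermite polynomials of degree $\ell$. In (5), we have $\mu=f^{(0)}$, $x^T\beta=f^{(1)}(x)$ and $\xi=\sum_{\ell\ge2}f^{(\ell)}$. We verify that the hypotheses of Proposition 4(b) hold in probability.

*Second moments.* Let $x$ and $x'$ be standard Gaussian vectors with correlation $s\in[0,1]$. By (G2) and (G3),
$$\sum_\ell s^\ell E\|f^{(\ell)}\|^2=Ef(x)f(x')\to\kappa(s).$$
Hence $E\|f^{(\ell)}\|^2$ converges to the $\ell$th Taylor coefficient $\kappa_\ell$ of $\kappa$. Continuity at $s=1$ gives $\sum_\ell\kappa_\ell=\kappa(1)$, and so
$$\lim_{\ell_0\to\infty}\limsup_{d\to\infty}\sum_{\ell>\ell_0}E\|f^{(\ell)}\|^2=0. \tag{12}$$
Put $v=\sum_{\ell\ge2}\kappa_\ell=\kappa(1)-\kappa(0)-\kappa'(0)$.

*Gaussian limits.* The operator $\mathcal Mf(x)=E_zf(x/2+\sqrt3z/2)$, with $z\sim N(0,I_d)$, has eigenvalue $2^{-\ell}$ in degree $\ell$. This eigenvalue is isolated. The projection onto degree $\ell$ is therefore a limit in operator norm of polynomials in $\mathcal M$, uniformly in $d$. In turn, $\mathcal M^jf(x)$ is approximated in mean square by an average of finitely many values $f(2^{-j}x+(1-4^{-j})^{1/2}z_i)$.

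It follows that $f^{(\ell)}(x)$ and $\xi(x)$ are approximated, uniformly in $d$, by fixed linear combinations of finitely many values of $f$. The normalized Gram matrix of the points involved converges in probability. By (G2), $f^{(\ell)}(x)$ converges in law to $N(0,\kappa_\ell)$.

Now let $x'$ have the same norm as $x$ and an independent direction. The same argument shows that $(\xi(x),\xi(x'))$ has a Gaussian limit. The limiting Gram matrices are the same as for independent $x$ and $x'$, so this limit is $N(0,vI_2)$. The two coordinates are conditionally iid given $(f,|x|)$. Hence the conditional law of $\xi(x)$ converges in probability to $N(0,v)$.

*The nonlinear part is dense.* By hypercontractivity and (G3), $f^{(\ell)}(x)$ has bounded sixth moments. Thus $Ef^{(\ell)}(x)^4\to3\kappa_\ell^2$.

Let $M_\ell$ be the Gram matrix of the slices of the coefficient tensor of $f^{(\ell)}$, normalized so that $\operatorname{tr}M_\ell=\|f^{(\ell)}\|^2$. The fourth moment identity of Nualart and Peccati (2005) gives, for $\ell\ge1$,
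$$E_xf^{(\ell)}(x)^4\ge3\|f^{(\ell)}\|^4+c_\ell\operatorname{tr}M_\ell^2,$$
where $c_1=0$ and $c_\ell>0$ for $\ell\ge2$. Take expectations over $f$, and use $E\|f^{(\ell)}\|^4\ge(E\|f^{(\ell)}\|^2)^2$. This shows that $|\beta|^2\to\kappa_1$ in probability, and that $E\operatorname{tr}M_\ell^2\to0$ for each $\ell\ge2$.

The inequality (6) also holds for Hermite components, with the same proof. Since $\|g-I\|_{HS}^2\le8$ for planar $g$,
$$\iota(\xi)\le\sum_{2\le\ell\le\ell_0}\ell\,(8\|M_\ell\|_{op})^{1/2}+2\Big\|\sum_{\ell>\ell_0}f^{(\ell)}\Big\| .$$
By (12), $\iota(\xi)\to0$ in probability.

*Conclusion.* Let $q_f$ be the model given $f$. By (G3), the conditional fourth moment of $y$ is tight. Proposition 4(b) now shows that $R_n(q_f)$ and the conditional risk of the ridge rule both converge in probability to the stated limit.

By (G1) and Proposition 1(a), every rule has Bayes risk at least $ER_n(q_f)$. This gives the lower bound. The conditional risk of the ridge rule is at most a constant multiple of $1+\|f\|^2$, which is uniformly integrable. This gives the upper bound. $\square$
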